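# Unitarity bounds for *B*-meson form factors without a model for the subthreshold cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a form factor has a cut below the pair-production threshold, the existing unitarity bounds need an estimate of the form factor along that cut, and this estimate comes from a model. I remove this input for the vector, scalar and tensor form factors in $B\to K$, $B_s\to K$, $B\to D$ and $B_s\to D_s$. First, I use locality to derive an exact formula for the form factor on a contour surrounding the subthreshold cut. Second, I bound this formula by vacuum susceptibilities and two Euclidean correlators in a $B$-meson state. Third, I obtain a series in an explicit conformal variable, with a diagonal coefficient bound and a geometrically decreasing truncation error. No information on the strength or shape of the cut is used. The series needs about twice as many terms as the Gopal–Gubernari series for the same suppression of the remainder. The two new correlators are not evaluated numerically here.

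## 1 Introduction

Lattice QCD and sum rules provide the form factors (FFs) of semileptonic $B$ decays at a few values of the momentum transfer. A parametrisation carries this information to the other values, and a unitarity bound controls the terms that the parametrisation omits. If the cut of the FF starts at the pair-production threshold $s_+$, this is achieved by the Boyd–Grinstein–Lebed (BGL) series [1] or by the Dispersive Matrix (DM) method [2].

Gubernari [3] has stressed that only the $B\to\pi$ FFs are of this type. All other $B$-meson FFs have a cut starting at some $s_\Gamma<s_+$. Building on work with Gopal [4], he develops a parametrisation (GG) that includes this cut. It requires an upper bound on an integral $\Delta\chi$ of the squared FF over $[s_\Gamma,s_+]$.

No first-principles bound on $\Delta\chi$ is known, and Ref. [3] uses an ansatz with a generous normalisation. The refinement by Simula and Vittorio [5] uses a resonance model. An ansatz also enters the recent lattice analysis of $\Lambda_b$ decays [6]. To my knowledge, every available truncation bound for a FF with a subthreshold cut is therefore conditional on a model.

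This paper removes that condition for pseudoscalar final states. The idea is to go around the cut instead of along it. Locality fixes the FF on a suitable contour in terms of matrix elements between physical states. Positivity then bounds these matrix elements by Euclidean correlators, which have the same status as the susceptibilities of BGL.

Section 2 states the assumptions and explains why some new input is unavoidable. Section 3 presents the parametrisation and derives it. Section 4 compares it with earlier approaches, and Section 5 concludes. Two appendices contain the geometry of the contour and the conformal map.

## 2 Analytic structure and the subthreshold problem

### 2.1 Definitions and assumptions

Let $B$ stand for $B$ or $B_s$, and let $M$ be a QCD-stable pseudoscalar meson of mass $m$. I write $q=p-k$, $s=q^2$, $s_\pm=(m_B\pm m)^2$ and $\lambda_{\rm kin}=(s_+-s)(s_--s)$. For the currents $J_V^\mu=\bar\psi_f\gamma^\mu\psi_b$ and $J_T^\mu=\bar\psi_f\sigma^{\mu\alpha}q_\alpha\psi_b$,

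$$
\begin{aligned}
\langle M(k)|J_V^\mu|B(p)\rangle&=\Big[(p+k)^\mu-\frac{m_B^2-m^2}{s}q^\mu\Big]f_++\frac{m_B^2-m^2}{s}q^\mu f_0,\\
\langle M(k)|J_T^\mu|B(p)\rangle&=\frac{if_T}{m_B+m}\big[s(p+k)^\mu-(m_B^2-m^2)q^\mu\big].
\end{aligned}\tag{2.1}
$$

The FFs $F=f_+,f_0,f_T$ belong to the channels $(\Gamma,J)=(V,1),(V,0),(T,1)$ of the current two-point function $\Pi_\Gamma^J$. Its spectral density $\rho={\rm Im}\,\Pi^J_\Gamma/\pi$ consists of bound states at $t_i<s_\Gamma$ and a continuum starting at $s_\Gamma$. The standard unitarity bound [1,3] is

$$
\frac1\pi\int_{s_+}^\infty ds\,W_F(s)\,|F(s)|^2\le\tilde\chi:=\int_{s_\Gamma}^\infty\frac{\rho(t)\,dt}{(t+Q^2)^d}.\tag{2.2}
$$

Here $d=3,2,4$, respectively. The weight $W_F>0$ is a known constant times powers of $s-s_\pm$, $s$ and $s+Q^2$.

I also need the pseudoscalar quark density $O$ that annihilates $M$, with $\langle0|O|M\rangle=Z\neq0$. Its spectral density $\rho_O$ consists of the meson pole and a continuum starting at $m'^2$, where $m'=m+2m_\pi$. Its susceptibility, at a spacelike subtraction point, is

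$$
\chi_O:=\int\frac{\rho_O(t)\,dt}{(t+Q_O^2)^3}.\tag{2.3}
$$

In all four channels the masses are ordered as

$$
m<m'<m_B<\sqrt{s_\Gamma}<m_B+m.\tag{2.4}
$$

To isolate one FF, let $v=p/m_B$ and $\mathcal P(s)=\prod_i(t_i-s)$. With $q_\mu=i\partial_\mu$, define the local operator

$$
\mathcal J_v=\mathcal P(q^2)\times
\begin{cases}
q_\mu J_V^\mu, & J=0,\\
v_\mu\big(q^2J_\Gamma^\mu-q^\mu\,q\cdot J_\Gamma\big), & J=1.
\end{cases}\tag{2.5}
$$

The factor $\mathcal P$ removes the bound states. Equation (2.1) gives

$$
\mathcal G(s):=\langle M|\mathcal J_v|B(m_Bv)\rangle=n_F(s)\,\mathcal P(s)\,F(s),\tag{2.6}
$$

with $n_{f_0}=m_B^2-m^2$, $n_{f_+}=-\lambda_{\rm kin}/(2m_B)$ and $n_{f_T}=is\,n_{f_+}/(m_B+m)$.

I make two assumptions.

- **(A1)** The operators $O$ and $J_\Gamma^\mu$ are Lorentz-covariant fields on a positive Hilbert space and commute at spacelike separation. Their matrix elements are tempered. Their Euclidean correlators grow at most like powers at short distances and at large momenta.
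- **(A2)** The FF has the analytic structure used in Ref. [3]. It is analytic in $\mathbb C\setminus[s_\Gamma,\infty)$, apart from simple poles at the $t_i$, and obeys Schwarz reflection. It is continuous up to the cut for $s>s_+$ and is polynomially bounded at large $|s|$.

Assumption (A1) lists general properties of QCD. Assumption (A2) is used only outside the oval $\gamma_0$ defined in Section 3.1, so any further singularities inside that oval are allowed.

### 2.2 The missing input

The GG construction adds the quantity

$$
\Delta\chi=\frac1\pi\int_{s_\Gamma}^{s_+}ds\,W_F|F|^2
$$

to both sides of Eq. (2.2), with a modified weight if resonances lie on the interval. Ref. [3] estimates it from $|F|^2=\mathcal K(s_\Gamma/s)^2$ with $\mathcal K=100$.

Without such an estimate, Eq. (2.2) does not constrain the FF at all. This follows from a classical argument of Carleman type, and the same difficulty is discussed in Refs. [4,5]. Let $z$ map $\mathbb C\setminus[s_\Gamma,\infty)$ to the unit disc, with $z(\infty)=1$. Let $\mathcal E(z)$ be the outer function with modulus $1$ on the subthreshold arc and $1/e$ on the pair-production arc. Then $|\mathcal E(z_*)|>1/e$ at any interior point $z_*$.

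Given input points $z_j$ and a different real point $z_*$, consider

$$
\delta F_n=(1-z)^l\prod_j(z-z_j)\left[\frac{\mathcal E(z)}{\mathcal E(z_*)}\right]^n,
$$

with $l$ large enough for the integral in Eq. (2.2) to converge. These functions vanish at the input points and have a fixed nonzero value at $z_*$. Their pair-production integral tends to zero as $n\to\infty$. If $F$ satisfies Eq. (2.2) strictly, its value at $z_*$ can thus be shifted by any amount without violating the bound or changing the inputs.

## 3 A parametrisation without subthreshold input

### 3.1 Parametrisation and unitarity bound

I use the complex rapidity $\eta=y+i\theta$, defined by

$$
s(\eta)=m_B^2+m^2-2m_Bm\cosh\eta,\qquad|\theta|<\pi .\tag{3.1}
$$

The real axis corresponds to $s\le s_-$, and the lines $\theta=\pm\pi$ correspond to $s\ge s_+$. Choose two masses with $m<m_1\le m'$ and $m_B<m_2\le\sqrt{s_\Gamma}$, and set

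$$
R=m_2-m_1,\qquad\beta=\frac{m_B(m_1^2-m^2)}{m(m_B^2-R^2)},\qquad\alpha=\frac{m_1}{m}-\frac{R}{m_B}\beta .\tag{3.2}
$$

The curve

$$
\cos\theta=\alpha-\beta\cosh y\tag{3.3}
$$

is a Cartesian oval in the $s$ plane. It crosses the real axis at $s_L\in(s_-,m_2^2)$ and at $s_R>s_+$ (Appendix A). It therefore encloses the subthreshold cut and leaves the semileptonic region outside. I denote by $\gamma_0$ the oval for $m_1=m'$ and $m_2=\sqrt{s_\Gamma}$.

From now on $m_1<m'$ and $m_2<\sqrt{s_\Gamma}$. The contour $\gamma$ is the curve (3.3) with $\alpha$ replaced by $\alpha+\varepsilon$. Here $\varepsilon>0$ is such that $\alpha+\varepsilon-\beta<1$ and no $t_i$ lies on $\gamma$. This contour can be taken arbitrarily close to $\gamma_0$.

Let $\Omega$ be the exterior of $\gamma$ with the pair-production cut removed. Appendix B gives the conformal map $\hat z$ from $\Omega$ to the unit disc. Let $\omega\in(0,1)$ be the fraction of the unit circle covered by the image of $\gamma$.

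> **Parametrisation and unitarity bound.** Under (A1) and (A2), for $s\in\Omega$,
> $$F(s)=\frac1{\mathcal B(s)\,\phi(s)}\sum_{n=0}^\infty a_n\,\hat z(s)^n,\qquad\sum_{n=0}^\infty|a_n|^2\le1 .\tag{3.4}$$

Here $\mathcal B$ is the Blaschke product for the bound-state poles in $\Omega$, if there are any. The outer function is fixed by its boundary values,

$$
|\phi|^2=
\begin{cases}
(1-\omega)\,\dfrac{W_F}{\tilde\chi}\,\Big|\dfrac{d\hat z}{ds}\Big|^{-1}&\text{on the pair-production cut},\\[2mm]
\mathcal M^{-2}&\text{on }\gamma .
\end{cases}\tag{3.5}
$$

The function $\mathcal M$ is given in Eq. (3.21). It is built from masses, from $Z$, $\tilde\chi$ and $\chi_O$, and from two Euclidean correlators $\mathcal N_O$ and $\mathcal N_{\mathcal J}$. **Neither $\Delta\chi$ nor any other property of the subthreshold discontinuity enters.**

By the Cauchy–Schwarz inequality, truncating the series at order $N$ leaves an error

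$$
|F-F_N|\le\frac1{|\mathcal B\phi|}\,\frac{|\hat z|^{N+1}}{\sqrt{1-|\hat z|^2}} .\tag{3.6}
$$

The DM bounds follow in the usual way, using $\hat z$ and $\mathcal B\phi F$ in the Gram determinant.

The derivation has four steps. I bound a commutator by positivity, show that locality makes it vanish on certain test functions, deform such a test function until it picks out the FF on $\gamma$, and finally expand in $\hat z$.

### 3.2 Bound on the commutator

I work in the $B$ rest frame, with $v=v_0=(1,\vec0)$ and $\mathcal J=\mathcal J_{v_0}$. Let $k=(E,\ell)$ and $p=(m_B,0)$ be vectors of two-dimensional Minkowski space, with $k^\pm=E\pm\ell$. To a test function $h(E,\ell)$ I associate

$$
H(E,\vec k)=\frac{h(E,|\vec k|)-h(E,-|\vec k|)}{2|\vec k|}
$$

and

$$
\mathcal C[h]=\langle0|O\,H(P)\,\mathcal J|B\rangle-\langle0|\mathcal J\,H(p-P)\,O|B\rangle .\tag{3.7}
$$

Here $P$ is the four-momentum operator, and both fields sit at the origin.

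The spectra of $O$ and $\mathcal J$ imply that $h$ enters only on the union $\Sigma$ of three closed sets:

$$
\begin{gathered}
\Sigma_M=\{k^2=m^2,\ E>0\},\qquad\Sigma_O=\{k^2\ge m'^2,\ E>0\},\\
\Sigma_{\mathcal J}=\{(p-k)^2\ge s_\Gamma,\ E<m_B\}.
\end{gathered}\tag{3.8}
$$

On $\Sigma_M$, write $k(\eta)=m(\cosh\eta,\sinh\eta)$ and use $d^3k/2E=2\pi m^2\sinh^2\eta\,d\eta$. The one-meson contribution is then

$$
\mathcal C_M[h]=\frac{Zm}{8\pi^2}\int_{-\infty}^\infty d\eta\,\sinh\eta\;\mathcal G(s(\eta))\,h(k(\eta)).\tag{3.9}
$$

I call the remainder $\mathcal C_c=\mathcal C-\mathcal C_M$.

The Cauchy–Schwarz inequality cannot be applied directly to Eq. (3.7). For a plane-wave $B$ meson, the disconnected contribution to the norm is infinite. I therefore introduce the wave packet

$$
\psi(v)=\frac{e^{-\mu\vartheta}}{4\pi\sinh\vartheta},\qquad v^0=\cosh\vartheta,\qquad dv=\sinh^2\vartheta\,d\vartheta\,d\Omega_{\vec v},
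$$

and the states

$$
|\Phi_{\mathcal J}\rangle=\int dv\,\psi(v)\,\mathcal J_v|B(m_Bv)\rangle,\qquad|\Phi_O\rangle=\int dv\,\psi(v)\,O|B(m_Bv)\rangle .
$$

For $A=O,\mathcal J$ and a fixed $E_0\ge0$, the two new inputs are

$$
\mathcal N_A:=\big\|(P^0+E_0)^{-n}\Phi_A\big\|^2=\int_0^\infty\frac{d\tau\,\tau^{2n-1}e^{-E_0\tau}}{(2n-1)!}\,\langle\Phi_A|e^{-\tau P^0}|\Phi_A\rangle .\tag{3.10}
$$

By (A1), they are finite for large enough $n$ and $\mu$. The power of $\tau$ compensates the short-distance singularity, and $e^{-\mu\vartheta}$ compensates the growth in $v$. The disconnected term is finite because $\psi$ is square integrable.

On the hyperboloid $P^2=t$, let $d\Pi_t=d^3P/[(2\pi)^32P^0]$ and $x=P^0/\sqrt t$. At fixed $t$, define

$$
D_j=\mu^2-1-\big[(x^2-1)\partial_x^2+(3+2j)\,x\,\partial_x+3j\big],\qquad j=0,1 .
$$

The following two norms are purely kinematic:

$$
\begin{aligned}
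\|h\|_O^2&=\sup_{t=m^2\text{ or }t\ge m'^2}(t+Q_O^2)^3\int d\Pi_t\,(P^0+E_0)^{2n}\,|D_0H(P)|^2,\\
\|h\|_{\mathcal J}^2&=\sup_{t\ge s_\Gamma}\,(t+Q^2)^d\,t^{1+J}\mathcal P(t)^2\int d\Pi_t\,(P^0+E_0)^{2n}(x^2-1)^J\,|D_JH(p-P)|^2 .
\end{aligned}\tag{3.11}
$$

> **Bound on the commutator.**
> $$|\mathcal C[h]|\le\sqrt{\chi_O\,\mathcal N_{\mathcal J}}\;\|h\|_O+\sqrt{\tilde\chi\,\mathcal N_O}\;\|h\|_{\mathcal J}.\tag{3.12}$$
> The same bound holds for $\mathcal C_c$.

To derive it, take $h$ to be a Schwartz function and let $H_v$ be $H$ boosted to velocity $v$. Define

$$
\begin{aligned}
K_1(v,v')&=\langle0|O\,H_v(P)\,\mathcal J_{v'}|B(m_Bv')\rangle,\\
K_2(v,v')&=\langle0|\mathcal J_v\,H_v(m_Bv-P)\,O|B(m_Bv')\rangle,
\end{aligned}
$$

so that $\mathcal C[h]=K_1(v_0,v_0)-K_2(v_0,v_0)$. By Lorentz invariance, each $K$ depends only on $v\cdot v'$. Hence $\Delta_vK=\Delta_{v'}K$, where $\Delta$ is the Laplacian on the unit hyperboloid.

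On radial functions, $\Delta K=(\partial_\vartheta^2-1)(\sinh\vartheta\,K)/\sinh\vartheta$. For large $\mu$, two integrations by parts give

$$
\begin{aligned}
K(v_0,v_0)&=\int_0^\infty d\vartheta\,e^{-\mu\vartheta}(\mu^2-\partial_\vartheta^2)(\sinh\vartheta\,K)\\
&=\int dv'\,\psi(v')\,(\mu^2-1-\Delta_v)K(v,v')\Big|_{v=v_0}.
\end{aligned}\tag{3.13}
$$

The Laplacian now acts on known functions. For $x=v\cdot P/\sqrt{P^2}$ and a vector $V$ with $V\cdot P=0$,

$$
\begin{aligned}
\Delta_vf(x)&=(x^2-1)f''+3xf',\\
\Delta_v\big[v\cdot V\,f(x)\big]&=v\cdot V\,\big[(x^2-1)f''+5xf'+3f\big].
\end{aligned}
$$

The second identity applies to $K_2$ for $J=1$, because the vector in Eq. (2.5) is conserved. Thus

$$
\mathcal C[h]=\langle0|O\,[D_0H(P)]|\Phi_{\mathcal J}\rangle-\langle0|\mathcal J\,[D_JH(p-P)]|\Phi_O\rangle .
$$

Insert $(P^0+E_0)^n(P^0+E_0)^{-n}$ in each term and apply the Cauchy–Schwarz inequality. The norms on the right are the $\mathcal N_A$. Those on the left follow from the Källén–Lehmann representation, with densities $\rho_O(t)$ and $t^{1+J}(x^2-1)^J\mathcal P(t)^2\rho(t)$. Taking the suprema in Eq. (3.11) out of the $t$ integrals leaves $\chi_O$ and $\tilde\chi$, which proves Eq. (3.12). The projector on $P^2\ge m'^2$ is Lorentz invariant, so the same argument applies to $\mathcal C_c$.

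The norms (3.11) involve $h$ and at most three of its derivatives along the mass hyperbolas. For some fixed $r_0$, they are bounded by a constant times

$$
\max_{0\le j\le3}\ \sup_{k\in\Sigma}\ (1+|k|)^{r_0}\,|\partial^jh(k)|,\tag{3.14}
$$

where $|k|$ is the Euclidean length. By continuity, $\mathcal C$ and Eq. (3.12) extend to functions that are smooth near $\Sigma$ and decay, together with their derivatives, faster than $|k|^{-r_0}$. I call such functions admissible.

### 3.3 Sum rule from locality

Let $\mathcal T$ be the closed tube ${\rm Im}\,k^+\ge0\ge{\rm Im}\,k^-$.

> **Sum rule.** Let $h$ be bounded and holomorphic on $\mathcal T$, with derivatives of every order polynomially bounded at real $k$. If $h$ is admissible, then
> $$\mathcal C[h]=0.\tag{3.15}$$

By the Paley–Wiener theorem,

$$
h=\int dx^0\,d\varrho\;\hat h(x^0,\varrho)\,e^{-iEx^0+i\ell\varrho},
$$

with $\hat h$ supported in $\varrho\ge|x^0|$. Multiply $h$ by $u(\epsilon k)$, where $u(0)=1$ and $\hat u$ is smooth with compact support in $\varrho>|x^0|$. The product $h_\epsilon$ is a Schwartz function, and $\hat h_\epsilon$ is supported strictly inside this wedge.

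The associated function $H_\epsilon$ is the four-dimensional Fourier transform of $i\hat h_\epsilon(x^0,|\vec x|)/(4\pi|\vec x|)$. Translation invariance turns Eq. (3.7) into

$$
\mathcal C[h_\epsilon]=\int d^4x\,\frac{i\hat h_\epsilon(x^0,|\vec x|)}{4\pi|\vec x|}\,\langle0|[O(x),\mathcal J(0)]|B\rangle .
$$

This vanishes because only spacelike $x$ contribute. As $\epsilon\to0$, $h_\epsilon\to h$ in the norm (3.14), which proves Eq. (3.15).

### 3.4 The form factor on the contour

Fix a point $\eta_*=y+i\theta$ of $\gamma$ with $0<\theta<\pi$. Define

$$
\begin{gathered}
c=\frac{m_B^2-R^2}{2(R+m_B\cosh y)},\qquad\lambda=m_1-c,\qquad e_1=(\cosh y,\sinh y),\\
k_0=c\,e_1,\qquad e_2=\frac{p-k_0}{R+c},\qquad k_1=k_0+\lambda e_1,\qquad k_2=k_0-\lambda e_2 .
\end{gathered}\tag{3.16}
$$

Appendix A shows that $\lambda>0$ and that $e_2$ is a future-directed unit vector. Consequently $k_1-k_2$ is future-directed and timelike, and

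$$
k_1=m_1e_1,\qquad p-k_2=m_2e_2 .
$$

Introduce the coordinates and the quadric

$$
X^\pm(k)=\frac{2k^\pm-k_1^\pm-k_2^\pm}{k_1^\pm-k_2^\pm},\qquad L_\Lambda(k)=X^+X^-+\zeta\,(X^+-X^-)-\Lambda .\tag{3.17}
$$

The constant $\zeta$ is fixed by $L_1(k(\eta_*))=0$. Appendix A shows that ${\rm Im}\,\zeta<0$; this is the property for which $\gamma$ was chosen. The test functions are

$$
h_\Lambda=\frac{g}{L_\Lambda},\qquad g(k)=\big[(k^++i\nu)(k^--i\nu)\big]^{-r},\qquad\nu>0 .\tag{3.18}
$$

The function $g$ is holomorphic on $\mathcal T$ and decays at least like $|k|^{-r}$. I take the integer $r$ large enough that $h_\Lambda$ is admissible whenever $L_\Lambda$ has no zero on $\Sigma$.

> **Reproducing formula.**
> $$\mathcal C[h_1]=\frac{iZm}{4\pi}\left.\frac{\sinh\eta\;g(k(\eta))\;\mathcal G(s(\eta))}{\partial_\eta L_1(k(\eta))}\right|_{\eta=\eta_*}.\tag{3.19}$$

The derivative is taken at fixed $k_1$, $k_2$ and $\zeta$. I derive the formula by increasing the real parameter $\Lambda$ from negative values to $1$.

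**Negative $\Lambda$.** Write $L_\Lambda=\zeta^2-\Lambda-Y_+Y_-$, with $Y_\pm=\pm X^\pm-\zeta$. On $\mathcal T$, both factors have imaginary part at least $\sigma:=-{\rm Im}\,\zeta>0$. For $\varphi_\pm\in(0,\pi)$ one has $\sin^2\frac{\varphi_++\varphi_-}2\ge\sin\varphi_+\sin\varphi_-$. Applying this to the phases of $Y_\pm$ shows that $Y_+Y_-$ lies in the closed set

$$
\{w:\ |w|-{\rm Re}\,w\ge2\sigma^2\}.
$$

The point $\zeta^2$ is on the boundary of this set, and $\zeta^2-\Lambda$ is outside it for $\Lambda<0$. Hence $|L_\Lambda|$ is bounded below on $\mathcal T$. The sum rule gives $\mathcal C[h_\Lambda]=0$ for all $\Lambda<0$.

**Real zeros.** For real $k$, ${\rm Im}\,L_\Lambda=-\sigma(X^+-X^-)$. The real zeros are therefore $X^+=X^-=\pm\sqrt\Lambda$. For $0\le\Lambda\le1$ they lie on the segment $I$ joining $k_2$ to $k_1$.

The invariant mass is superadditive on the future cone, which has three consequences:

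- $I$ avoids $\Sigma_O$, since otherwise $k_1$ would have mass at least $m'$.
- $I$ avoids $\Sigma_{\mathcal J}$, since otherwise $p-k_2$ would have mass at least $\sqrt{s_\Gamma}$. In particular, $I$ avoids the negative-energy branch of $k^2=m^2$.
- $k_2$ lies below $\Sigma_M$, since otherwise $m_B\ge m+m_2$. As $k_1$ lies above it, $I$ crosses $\Sigma_M$ exactly once, at some $\Lambda_0\in[0,1)$.

Moreover, $|L_\Lambda|\to\infty$ at large real $k$. By Eqs. (3.12) and (3.14), $\mathcal C_c[h_\Lambda]$ is thus analytic in $\Lambda$ near the whole half-line $\Lambda\le1$.

**Complex zeros.** Consider any hyperbola $(k-\bar k)^2=\bar\lambda^2$ with $\bar k$ real and $\bar\lambda>0$, parametrised by the complex variable $\kappa=k^+-\bar k^+$. On it, $\kappa L_\Lambda$ is a quadratic polynomial in $\kappa$. Its leading and constant coefficients are nonzero because $\zeta$ is not real. Its two roots therefore depend continuously on $\Lambda$.

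Points of the hyperbola with ${\rm Im}\,\kappa\ge0$ belong to $\mathcal T$. Both roots thus lie in the lower half-plane for $\Lambda<0$. For $\Lambda\le1$, a root can reach the real axis only at a point of $I$.

Apply this first to $k^2=m^2$, where $\kappa=me^\eta$. A root is real only at $\Lambda=\Lambda_0$. That root is simple, because $X^+-X^-$ is strictly increasing along $\Sigma_M$. At $\Lambda=1$, the root $me^{\eta_*}$ is in the upper half-plane. Hence exactly one root crosses the real axis. It then follows a path $\eta(\Lambda)$ in $0<{\rm Im}\,\eta<\pi$, which ends at $\eta_*$.

This path stays outside $\gamma_0$. Indeed, every point of $\gamma_0$ lies on a real hyperbola whose branches are contained in $\Sigma_O$ and $\Sigma_{\mathcal J}$ (Appendix A). Such a hyperbola does not meet $I$, so it never carries a root with ${\rm Im}\,\kappa>0$. By (A2), $\mathcal G$ is analytic along the path. The same reasoning shows that $\gamma$ encloses $\gamma_0$.

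**Continuation.** The integral $\mathcal C_M[h_\Lambda]$ in Eq. (3.9) is analytic for $\Lambda<\Lambda_0$. Hence $\mathcal C_M+\mathcal C_c=0$ on that whole interval. To continue past $\Lambda_0$, push the $\eta$ contour slightly above the crossing root. For $\Lambda$ just above $\Lambda_0$, this gives

$$
\mathcal C_c[h_\Lambda]+\mathcal C_M[h_\Lambda]-2\pi i\,\frac{Zm}{8\pi^2}\,\mathop{\rm Res}_{\eta=\eta(\Lambda)}\frac{\sinh\eta\;g\,\mathcal G}{L_\Lambda}=0 .\tag{3.20}
$$

All three terms are analytic on $(\Lambda_0,1]$. The identity therefore holds at $\Lambda=1$, where it is Eq. (3.19).

As a check of the normalisation, take free fields, with $O=\phi_M$ and $\mathcal J=\phi_M^\dagger\phi_B$. Then $Z=\mathcal G=1$, and the second term of Eq. (3.7) is the integral (3.9) taken along ${\rm Im}\,\eta=\pi$. The difference of the two integrals is the residue in Eq. (3.19).

### 3.5 Derivation of the unitarity bound

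Equations (2.6), (3.12) and (3.19) give $|F|\le\mathcal M$ on $\gamma$, where

$$
\mathcal M=\max\left\{1,\ \frac{4\pi\,|\partial_\eta L_1|}{m\,|Z\sinh\eta\;g\,n_F\mathcal P|}\Big(\sqrt{\chi_O\mathcal N_{\mathcal J}}\,\|h_1\|_O+\sqrt{\tilde\chi\,\mathcal N_O}\,\|h_1\|_{\mathcal J}\Big)\right\}.\tag{3.21}
$$

The prefactor is evaluated at $\eta_*$. I use this formula on one half of $\gamma$ and extend it to the other half by reflection.

The outer function exists if $\ln\mathcal M$ is integrable. The only point to examine is $\theta\to\pi$, where $\gamma$ meets the pair-production cut. In what follows, $C$ denotes constants that are uniform on $\gamma$.

At $k(\eta_*)$ one has $C^{-1}\sin\theta\le|X^+-X^-|\le C$. Together with Eq. (A.3), this gives $|\zeta|\le C/\sin\theta$ and $\sigma\ge C^{-1}\sin\theta$. The set $\Sigma$ stays a fixed distance from $k_1$ and $k_2$. For $k\in\Sigma$ there are then two cases.

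- If $|X^+-X^-|$ is below a small enough multiple of $\sin\theta$, the term $X^+X^--1$ dominates $L_1$ and is bounded away from zero.
- Otherwise, $|L_1|\ge\sigma|X^+-X^-|\ge C^{-1}\sin^2\theta$.

By Eq. (3.14), $\mathcal M$ is therefore bounded by a power of $1/\sin\theta$, so its logarithm is integrable. The boundary values (3.5) on the cut also have only power-like zeros and singularities. Hence $\phi$ exists.

The function $\mathcal BF$ is analytic in the disc. It is bounded apart from at most power growth at $\hat z=1$, the image of infinity. Thus $\mathcal B\phi F$ is in the Smirnov class. Equations (2.2), (3.5) and (3.21) give

$$
\frac1{2\pi}\oint|d\hat z|\,|\mathcal B\phi F|^2\le\frac{1-\omega}{\pi\tilde\chi}\int_{s_+}^\infty ds\,W_F|F|^2+\omega\le1 .
$$

A function of the Smirnov class with square-integrable boundary values belongs to the Hardy space $H^2$ [7]. Parseval's identity then yields Eq. (3.4), which completes the derivation.

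## 4 Comparison with earlier approaches

### 4.1 Convergence in the four channels

The table describes the limiting oval $\gamma_0$, with $m_\pi=0.135$ GeV and the thresholds of Ref. [3]. Masses are in GeV, and $s_L$ and $s_R$ are in GeV². The last two columns give the largest modulus of the expansion variable on $0\le s\le s_-$, for the optimal expansion point.

| Channel | $m_B$ | $m$ | $\sqrt{s_\Gamma}$ | $\alpha$ | $\beta$ | $s_L$ | $s_R$ | This work | GG |
|---|---|---|---|---|---|---|---|---|---|
| $B\to K$ | 5.279 | 0.494 | 5.502 | 0.945 | 0.670 | 26.7 | 43.3 | 0.35 | 0.17 |
| $B_s\to K$ | 5.367 | 0.494 | 5.414 | 1.101 | 0.514 | 25.9 | 50.7 | 0.48 | 0.20 |
| $B\to D$ | 5.279 | 1.865 | 6.409 | 0.887 | 0.318 | 20.2 | 148 | 0.21 | 0.042 |
| $B_s\to D_s$ | 5.367 | 1.968 | 6.409 | 0.926 | 0.271 | 18.8 | 183 | 0.25 | 0.041 |

About twice as many terms as in GG give the same power suppression of the remainder. In practice $\gamma$ must be somewhat larger than $\gamma_0$, since the estimate (3.21) deteriorates as the two curves merge.

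All bound-state poles and subthreshold resonances lie inside the oval. Therefore $\mathcal B=1$, and neither resonance masses nor fictitious poles are needed. If $s_\Gamma\to s_+$, the oval $\gamma_0$ shrinks to the point $s_+$ and the associated map becomes the BGL map.

### 4.2 Minimality of the oval

The slower convergence is not an artefact of the kernel (3.18). Take a non-real point $y+i\theta$ of $\gamma_0$ and the corresponding $k_0$ and $\lambda$, with $k_0$ now regarded as a four-vector. Consider the difference between the retarded and advanced boundary values of

$$
\frac1{(k^2-m^2)\,[(k-k_0)^2-\lambda^2]},
$$

averaged over the direction of $\vec k_0$. Its Fourier transform vanishes at spacelike separation, and its support obeys the spectral conditions (3.8). Its coefficient on the meson shell is proportional to

$$
\frac1{\sinh\eta}\,\ln\frac{\cosh(\eta+y)-\cos\theta}{\cosh(\eta-y)-\cos\theta},
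$$

which is singular at $\eta=y+i\theta$. An argument that uses only the locality and the spectrum of this commutator therefore cannot reach inside $\gamma_0$.

### 4.3 General remarks

The early treatments [8] subtract a model of the subthreshold discontinuity. Refs. [9] keep only the integral over the pair-production arc, which by Section 2.2 cannot control the remainder. Refs. [3–5] obtain a controlled remainder once $\Delta\chi$ has been estimated. Equation (3.4) keeps their diagonal form and needs no such estimate. It also tolerates anomalous cuts inside $\gamma_0$ without requiring their positions.

Several ingredients have a long history. That locality implies analyticity of a vertex function outside a bounded region goes back to the Jost–Lehmann–Dyson representation [10] and its early applications [11]. The example of Section 4.2 is of the type used there, and I do not claim the domain as new. The kernel (3.18) is an explicit version of the double-cone theorem [12]. Cauchy–Schwarz bounds involving a propagator and an inclusive structure function were used for the nucleon FFs at spacelike momentum transfer in Refs. [13]. Recently, Hansen and Kanwar [14] showed how lattice correlators give FFs at complex momenta within a strip, and suggested a use in $z$ expansions. The new results here are the bound (3.21) on a complete contour around the cut and the resulting unitarity bound (3.4).

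The inputs (3.10) are positive integrals of Euclidean correlators with two operator insertions between $B$ states. Similar correlators are used in lattice studies of inclusive decays [15]. No analytic continuation or spectral reconstruction is required, and large $E_0$ emphasises short distances, where an operator product expansion applies. Upper bounds suffice. Overestimating both inputs by a factor $C$ enlarges the right-hand side of Eq. (3.6) by at most $\sqrt C$.

There are two limitations. I have not evaluated $\mathcal N_O$, $\mathcal N_{\mathcal J}$ or the integrals (3.11), and I expect the resulting bands to be wider than those obtained with $\mathcal K=100$. In addition, the derivation needs a stable final state, so it does not cover the vector resonances treated in Ref. [3].

## 5 Summary and conclusions

The GG parametrisation has the correct analytic structure, but its constraining power rests on an estimate of the FF in an unphysical region. I have shown that this estimate can be dispensed with. Locality determines the FF on a contour around the subthreshold cut, and positivity bounds it there by Euclidean correlators.

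The outcome is a series with the bound $\sum|a_n|^2\le1$ and the remainder estimate (3.6). It applies to $f_+$, $f_0$ and $f_T$ in $B\to K$, $B_s\to K$, $B\to D$ and $B_s\to D_s$. To my knowledge, it is the first truncation bound for these FFs that involves no model of the subthreshold cut. Its use in fits requires upper bounds on two Euclidean quantities per FF and the evaluation of the kinematic integrals (3.11).

## Appendix A: Geometry of the oval

The geometric statements below hold for all $m<m_1\le m'$ and $m_B<m_2\le\sqrt{s_\Gamma}$. Equation (2.4) gives $0<R<m_B$ and $0<\delta<m$, where $\delta=m_2-m_B$.

The left crossing point is at $y=0$, where $\cos\theta=\alpha-\beta=(m^2-m_1\delta)/[m(m_1-\delta)]$. Hence

$$
\begin{aligned}
s_L-s_-&=\frac{2m_B(m_1-m)(m+\delta)}{m_1-\delta}>0,\\
m_2^2-s_L&=\frac{(m^2-\delta^2)(2m_B+\delta-m_1)}{m_1-\delta}>0 .
\end{aligned}\tag{A.1}
$$

In particular, $|\alpha-\beta|<1$. The right crossing point is at $\theta=\pi$ and $\cosh y=(1+\alpha)/\beta>1$, so $s_R>s_+$.

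Equation (3.16) implies $0<c\le(m_1-\delta)/2$, so $\lambda>0$. It also implies $c\cosh y<m_B/2$ and

$$
(p-k_0)^2=m_B^2+c^2-2m_Bc\cosh y=(R+c)^2 .
$$

Thus $e_2$ is a future-directed unit vector. Substituting for $c$ gives

$$
\alpha-\beta\cosh y=\frac{m_1}{m}-\frac{m_1^2-m^2}{2mc}=\frac{m^2+c^2-\lambda^2}{2mc}.\tag{A.2}
$$

For $\eta$ on the oval (3.3), $k(\eta)$ therefore lies on the hyperbola $(k-k_0)^2=\lambda^2$. On its upper branch, $k$ has mass at least $c+\lambda=m_1$. On its lower branch, $p-k$ has mass at least $R+c+\lambda=m_2$. For $\gamma_0$, these branches lie in $\Sigma_O$ and $\Sigma_{\mathcal J}$.

It remains to find the sign of ${\rm Im}\,\zeta$. At $k(\eta_*)$,

$$
\zeta=\frac{1-X^+X^-}{X^+-X^-},\qquad X^\pm=1-\frac{2(m_1-me^{\pm i\theta})}{b_\pm},\qquad b_\pm=\lambda(1+e^{\mp y}e_2^\pm).
$$

Since $e_2^+e_2^-=1$, one has $1/b_++1/b_-=1/\lambda$. Using Eq. (A.2) in the last step,

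$$
\begin{aligned}
-|X^+-X^-|^2\,{\rm Im}\,\zeta&={\rm Im}\,X^+\,(1-|X^-|^2)-{\rm Im}\,X^-\,(1-|X^+|^2)\\
&=\frac{8m\sin\theta}{b_+b_-}\left[2(m_1-m\cos\theta)-\frac{m_1^2+m^2-2m_1m\cos\theta}{\lambda}\right]\\
&=\frac{16m^2c\sin\theta}{\lambda\,b_+b_-}\,\big(\cos\theta-\alpha+\beta\cosh y\big).
\end{aligned}\tag{A.3}
$$

On $\gamma$, the last bracket equals $\varepsilon>0$.

## Appendix B: Conformal map

In this appendix, $\alpha$ stands for $\alpha+\varepsilon$. Define

$$
w_3=\frac{\alpha^2-1-\beta^2}{2\beta},\qquad\xi(\eta)=\frac{\sqrt{1-w_3}}2\int_0^\eta\frac{d\eta'}{\sqrt{\cosh\eta'-w_3}} .
$$

Because $|\alpha-\beta|<1$, one has $-(1+\alpha)/\beta<w_3<\alpha-\beta$. The branch point of the integrand is therefore inside the oval.

Along the oval, $d\eta$ is a real multiple of $\sin\theta+i\beta\sinh y$, and

$$
(\sin\theta+i\beta\sinh y)^2=2\beta(\cosh\eta-w_3).
$$

Hence $d\xi$ is real there. On the parts of the lines $\theta=\pm\pi$ outside the oval, $d\xi$ is imaginary. By the argument principle, $\xi$ maps the preimage of $\Omega$ conformally onto the rectangle $|{\rm Re}\,\xi|<U$, $|{\rm Im}\,\xi|<V$. Here $U=\xi(\infty)$ and $V=|\xi(i\arccos(\alpha-\beta))|$.

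Let ${\rm cn}$ be the Jacobi function whose quarter periods satisfy $\mathsf K'/\mathsf K=V/U$, and set

$$
\mathsf c(s)={\rm cn}\Big(\frac{\mathsf K\,\xi}{U}\Big)\ \propto\ \sum_{j\in\mathbb Z}(-1)^j\,{\rm sech}\frac{\pi(\xi-2jU)}{2V},\qquad\mathsf c(s_-)=1 .
$$

This function is even in $\eta$ and maps $\Omega$ conformally onto the right half-plane. For any expansion point $s_0\le s_-$,

$$
\hat z(s)=\frac{\mathsf c(s_0)-\mathsf c(s)}{\mathsf c(s_0)+\mathsf c(s)} .\tag{B.1}
$$

The optimal choice is $\mathsf c(s_0)=\sqrt{\mathsf c(0)}$, which gives $\max|\hat z|=(1-\sqrt{\mathsf c(0)})/(1+\sqrt{\mathsf c(0)})$. The table in Section 4.1 follows from these values:

| Channel | $U$ | $V$ | $\xi$ at $s=0$ | $\mathsf c(0)$ |
|---|---|---|---|---|
| $B\to K$ | 1.438 | 0.725 | 0.930 | 0.234 |
| $B_s\to K$ | 1.328 | 0.511 | 0.890 | 0.120 |
| $B\to D$ | 1.458 | 0.511 | 0.492 | 0.419 |
| $B_s\to D_s$ | 1.433 | 0.449 | 0.474 | 0.367 |

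When the oval shrinks to a point, $w_3\to-1$ and $V\to\infty$. Then $\mathsf c\to1/\cosh(\eta/2)\propto(s_+-s)^{-1/2}$, and Eq. (B.1) becomes the BGL variable.
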